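\documentclass[reqno]{amsart}
\usepackage[american]{babel}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Zakharov--Kuznetsov Equation]
{Global Well-Posedness in a Rectangle for the Zakharov--Kuznetsov Equation
without Boundary Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35Q53; Secondary 35D30}
\keywords{Zakharov--Kuznetsov equation, nonhomogeneous boundary data,
global weak solution, energy method}

\begin{abstract}
We give a short proof of Faminskii's theorem on global well-posedness, in the
class of weak solutions, of the two-dimensional Zakharov--Kuznetsov equation
in a rectangle with nonhomogeneous boundary data. Boundary potentials are
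replaced by a rescaled cut-off function. The resulting error is controlled by
coupling two energy inequalities.
\end{abstract}

\maketitle

\section{Introduction. Description of the main result}\label{S1}

The Zakharov--Kuznetsov equation
\begin{equation}\label{1.1}
\mathcal Lu+uu_x=f(t,x,y),\qquad
\mathcal Lu\equiv u_t+bu_x+u_{xxx}+u_{xyy},\quad b\in\mathbb R,
\end{equation}
is a two-dimensional counterpart of the Korteweg--de~Vries equation. It
originates in the theory of magnetized plasma \cite{ZK}.

Boundary value problems with $y\in\mathbb R$ are treated in \cite{F08,ST}.
In a rectangle with zero boundary data, global weak solutions were constructed
by Saut, Temam and Wang \cite{STW}, and regular ones by Doronin and Larkin
\cite{DL}. Faminskii allowed nonzero data, first in a half-strip \cite{Fh} and
then in a rectangle \cite{F}. Both papers rely on boundary potentials, which
are special exact solutions of the linear equation. The recent preprint
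\cite{AD} studies local solutions in a half-strip with rougher data, using
boundary forcing operators and Bourgain spaces. Our purpose is to prove the
main theorem of \cite{F}, Theorem~1.1 there, by the energy method.

Fix arbitrary $R,L,T>0$ and put $\Omega=(0,R)\times(0,L)$,
$Q_t=(0,t)\times\Omega$, $B_t=(0,t)\times(0,L)$. Equation \eqref{1.1} is posed
in $Q_T$ together with
\begin{gather}
u|_{t=0}=u_0,\label{1.2}\\
u|_{x=0}=\mu_0,\qquad u|_{x=R}=\nu_0,\qquad u_x|_{x=R}=\nu_1,\label{1.3}
\end{gather}
and with any one of the conditions
\begin{equation}\label{1.4}
\begin{aligned}
&\text{a) } u|_{y=0}=u|_{y=L}=0, &\qquad&\text{b) } u_y|_{y=0}=u_y|_{y=L}=0,\\
&\text{c) } u|_{y=0}=u_y|_{y=L}=0, &&\text{d) } u \text{ is $L$-periodic in } y.
\end{aligned}
\end{equation}

We use the function spaces and the notion of solution from \cite{F}. Write
$L_p=L_p(\Omega)$, $H^k=H^k(\Omega)$ and $\|\cdot\|=\|\cdot\|_{L_2}$. For
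$k=1,2$ let $\widetilde H^k$ consist of the functions in $H^k$ that satisfy
those of the conditions \eqref{1.4} whose order is less than $k$. In the case
d) this means that $\partial_y^j\varphi|_{y=0}=\partial_y^j\varphi|_{y=L}$ for
$j<k$. Set
\begin{gather*}
X(Q_t)=C([0,t];L_2)\cap L_2(0,t;\widetilde H^1),\\
\|u\|^2_{X(Q_t)}=\max_{0\le\sigma\le t}\|u(\sigma)\|^2
+\int_0^t\|u\|_{H^1}^2\,d\sigma .
\end{gather*}

Let $\{\psi_l\}_{l\ge1}$ be the real trigonometric orthonormal basis of
$L_2(0,L)$ determined by $-\psi_l''=\lambda_l\psi_l$ and \eqref{1.4}, with
$\lambda_l$ nondecreasing. In all four cases $|\psi_l|\le c$ and
$0\le\lambda_l\le cl^2$. The subscript $l$ on any other function denotes its
coefficient in this basis. For $\mu\in L_2(B)$, $B=\mathbb R\times(0,L)$, let
$\widehat\mu(\theta,l)$ be the Fourier transform of $\mu_l(t)$. The space
$\widetilde H^{s/3,s}(B)$, $s\ge0$, is defined by the norm
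\begin{equation}\label{1.5}
\Bigl(\sum_{l\ge1}\int_{\mathbb R}\omega^{2s}|\widehat\mu(\theta,l)|^2\,
d\theta\Bigr)^{1/2},\qquad
\omega=\omega(\theta,l)\equiv(|\theta|^{2/3}+l^2)^{1/2}.
\end{equation}
Restrictions to $B_T$ form the space $\widetilde H^{s/3,s}(B_T)$, with the
quotient norm.

\begin{definition}\label{D1.1}
Call $\phi\in L_2(0,T;\widetilde H^2)$ a test function if
$\phi_t,\phi_{xxx},\phi_{xyy}\in L_2(Q_T)$ and
$\phi|_{t=T}=0$, $\phi|_{x=0}=\phi_x|_{x=0}=\phi|_{x=R}=0$. A weak solution of
problem \eqref{1.1}--\eqref{1.4} is a function $u\in L_\infty(0,T;L_2)$ such
that for every test function
\begin{multline}\label{1.6}
\iiint_{Q_T}\Bigl(u\mathcal L\phi+\frac{u^2}2\phi_x+f\phi\Bigr)\,dxdydt
+\iint_\Omega u_0\phi|_{t=0}\,dxdy\\
+\iint_{B_T}\bigl(\mu_0\phi_{xx}|_{x=0}-\nu_0\phi_{xx}|_{x=R}
+\nu_1\phi_x|_{x=R}\bigr)\,dydt=0.
\end{multline}
\end{definition}

\begin{theorem}[{Faminskii \cite[Theorem~1.1]{F}}]\label{T1}
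Let $s>3/2$. For all data $d=(u_0,\mu_0,\nu_0,\nu_1,f)$ in
\[
\mathcal D=L_2\times\widetilde H^{s/3,s}(B_T)\times\widetilde H^{s/3,s}(B_T)
\times L_2(B_T)\times L_1(0,T;L_2),
\]
problem \eqref{1.1}--\eqref{1.4} has exactly one weak solution $u\in X(Q_T)$.
The map $d\mapsto u$ is Lipschitz continuous from every ball of $\mathcal D$
into $X(Q_T)$.
\end{theorem}

\begin{remark}\label{R1.1}
In \cite{F} the linear problem in the rectangle is solved by combining
problems in a strip and in two half-strips. This takes Lemmas~2.1--2.10 there,
as well as estimates for characteristic roots, traces and potentials from
\cite{F07,Fh}. Potentials are then used to extend $\mu_0,\nu_0$ to a function
$w$ with smooth $\mathcal Lw$. The nonlinear problem is solved by truncation
and compactness.

Our extension $w$ solves no equation, and we only have $\mathcal Lw=G_x$ with
$G\in L_2(Q_T)$. With such a source the $L_2$-estimate for $v=u-w$ does not
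close by itself. The key observation is that it closes together with the
weighted estimate: if $D^2(t)=\int_0^t\|v\|^2_{H^1}\,d\sigma$, the two
estimates read
\[
\|v(t)\|^2\le C(1+D(t)),\qquad D^2(t)\le C+C\int_0^t\|v\|^4\,d\sigma,
\]
and they combine into a \emph{linear} Gronwall inequality for $D^2$. This makes
potentials and unbounded domains unnecessary. The solution is obtained in
finitely many contraction steps.
\end{remark}

\begin{remark}\label{R1.2}
The other tools are known. The weighted energy estimate goes back to Kato
\cite{K} and to Kruzhkov and Faminskii \cite{KF}. The one-dimensional semigroup
argument is that of Rosier \cite{R}; see also \cite{ST,STW}. The weights $1$
and $1+x$, sources in divergence form, uniqueness by duality and the Gronwall
argument for the difference of two solutions all appear in \cite{F}. In
particular, our Lemma~\ref{L2.1} is a part of \cite[Lemma~2.11]{F}, proved here
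directly. A frequency-dependent cut-off is the classical way to extend Sobolev
traces, routinely used for parabolic problems (cf.\ \cite{LM}). Contraction in
a space-time $L_4$-norm on intervals where this norm is small is familiar from
the two-dimensional Navier--Stokes and cubic Schr\"odinger equations.
\end{remark}

\begin{remark}\label{R1.3}
Potentials give additional information that Theorem~\ref{T1} does not assert
and that we do not recover: linear and stability estimates with $\mu_0,\nu_0$
measured in $\widetilde H^{1/3,1}(B_T)$. The separate theorems of \cite{F} on
regular solutions, decay and controllability are not considered here.
\end{remark}

Constants $c$ depend only on $b,R,L,T,s$. Double integrals with no indicated
domain are taken over $\Omega$.

We quote two textbook facts. The first is Ladyzhenskaya's inequality
\cite{LSU}, together with its consequence by the Cauchy--Schwarz inequality:
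for $\varphi\in H^1$,
\begin{equation}\label{1.7}
\|\varphi\|_{L_4}^2\le c\|\varphi\|\,\|\varphi\|_{H^1},\qquad
\iint|\varphi|^3\,dxdy\le c\|\varphi\|^2\|\varphi\|_{H^1}.
\end{equation}
In particular,
\begin{equation}\label{1.8}
\|u\|_{L_4(Q_t)}\le c\|u\|_{X(Q_t)}.
\end{equation}
The second is the Lumer--Phillips theorem with Duhamel's formula
\cite[Sections~1.4 and~4.2]{P}. Let $A$ be a densely defined linear operator in
a Hilbert space $\mathcal H$ such that $(Az,z)\le0$ on $\operatorname{Dom}A$
and $I-A$ is onto. Then for $z_0\in\operatorname{Dom}A$ and
$h\in C^1([0,T];\mathcal H)$ the problem
\begin{equation}\label{1.9}
z_t=Az+h,\qquad z(0)=z_0,
\end{equation}
has a solution in $C^1([0,T];\mathcal H)\cap C([0,T];\operatorname{Dom}A)$,
where the domain carries the graph norm.

Section~\ref{S2} treats the linear equation and the extension of the boundary
data. Theorem~\ref{T1} is proved in Section~\ref{S3}.

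\section{Auxiliary linear problems}\label{S2}

For $g\in L_2(Q_T)$, weak solutions of the equation
\begin{equation}\label{2.1}
\mathcal Lu+g_x=f
\end{equation}
with conditions \eqref{1.2}--\eqref{1.4} are defined by \eqref{1.6} with $g$ in
place of $u^2/2$.

For smooth $g$, by a \emph{strong} solution we mean a finite sum
$\sum u_l(t,x)\psi_l(y)$ with
\[
u_l\in C^1([0,T];L_2(0,R))\cap C([0,T];H^3(0,R))
\]
that satisfies \eqref{2.1}, \eqref{1.2} and \eqref{1.3}. A strong solution is
a weak one. Indeed, a test function satisfies
$(\phi_{xyy})_l=-\lambda_l\phi_{lx}$, so it suffices to multiply the equation
for $u_l$ by $\phi_l$, integrate by parts in $t$ and $x$, and sum over $l$.

\begin{lemma}\label{L2.1}
Let $\mu_0=\nu_0=0$, $u_0\in L_2$, $\nu_1\in L_2(B_T)$, $f\in L_1(0,T;L_2)$ and
$g\in L_2(Q_T)$. Then problem \eqref{2.1}, \eqref{1.2}--\eqref{1.4} has a
unique weak solution $v$. It belongs to $X(Q_T)$, has zero traces at $x=0$ and
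$x=R$, and for $t\in(0,T]$
\begin{equation}\label{2.2}
\|v\|_{X(Q_t)}\le c\bigl(\|u_0\|+\|\nu_1\|_{L_2(B_t)}+\|f\|_{L_1(0,t;L_2)}
+\|g\|_{L_2(Q_t)}\bigr).
\end{equation}
For each of the weights $\rho=1$ and $\rho=1+x$,
\begin{multline}\label{2.3}
\iint\rho v^2(t)\,dxdy+\rho'\iiint_{Q_t}(3v_x^2+v_y^2-bv^2)\,dxdyd\sigma
\le\iint\rho u_0^2\,dxdy\\
+\rho(R)\|\nu_1\|^2_{L_2(B_t)}
+2\iiint_{Q_t}\bigl(\rho fv+g(\rho v)_x\bigr)\,dxdyd\sigma.
\end{multline}
\end{lemma}

\begin{proof}
Suppose first that each of $u_0,\nu_1,f,g$ has only finitely many nonzero
coefficients, and that these are $C_0^\infty$-functions on $(0,R)$, $(0,T)$ or
$(0,T)\times(0,R)$, as appropriate. Such data are dense. For fixed $l$ consider
in $L_2(0,R)$ the operator
\begin{gather*}
Az=-z'''-(b-\lambda_l)z',\\
\operatorname{Dom}A=\{z\in H^3(0,R):z(0)=z(R)=z'(R)=0\}.
\end{gather*}
Since $(Az,z)=-z'(0)^2/2\le0$, the operator $I-A$ is injective. The general
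solution of the ordinary differential equation $z+z'''+(b-\lambda_l)z'=h$
contains three constants, and the boundary conditions give a $3\times3$ linear
system for them. By injectivity this system is nonsingular. Hence $I-A$ is
onto, and the graph norm is equivalent to the $H^3$-norm. The substitution
$v_l=z+\nu_{1l}(t)\,x(x-R)/R$ reduces the problem for $v_l$ to \eqref{1.9} with
$z_0=u_{0l}$ and smooth $h$. Thus a strong solution $v$ exists.

Multiply the equation by $2\rho v$ and integrate over $Q_t$. Since $v$ vanishes
at $x=0$ and $x=R$,
\begin{align*}
2\iint\rho vv_{xxx}\,dxdy&=3\rho'\|v_x\|^2
+\int_0^L\bigl(v_x^2|_{x=0}-\rho(R)\nu_1^2\bigr)\,dy,\\
2\iint\rho v(v_{xyy}+bv_x)\,dxdy&=\rho'\bigl(\|v_y\|^2-b\|v\|^2\bigr),
\end{align*}
and \eqref{2.3} follows. Let $N$ be the sum of the norms on the right of
\eqref{2.2}. Inequality \eqref{2.3} with $\rho=1+x$ gives
\[
\|v\|^2_{X(Q_\tau)}\le cN^2+cN\|v\|_{X(Q_\tau)}+c\int_0^\tau\|v\|^2\,d\sigma,
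\qquad \tau\le t,
\]
so \eqref{2.2} follows from the inequalities of Young and Gronwall. For general
data, \eqref{2.2} and linearity show that the strong solutions with
approximating data converge in $X(Q_T)$. The integral identity, the zero
traces, \eqref{2.2} and \eqref{2.3} all pass to the limit.

To prove uniqueness, let $Z$ be the strong solution with $f$ from the dense
class above and all other data zero. Then $\phi(t,x,y)=Z(T-t,R-x,y)$ is a test
function, and $\mathcal L\phi=-f(T-t,R-x,y)$. The difference of two weak
solutions is orthogonal to all these functions $\mathcal L\phi$, which are
dense in $L_2(Q_T)$. Hence it is zero.
\end{proof}

\begin{lemma}\label{L2.2}
Let $\mu_0,\nu_0\in\widetilde H^{s/3,s}(B_T)$, $s>3/2$, and let $N$ be the sum
of their norms. There exist $w\in X(Q_T)$ and $G\in L_2(Q_T)$ such that $w$ is
a weak solution of $\mathcal Lw=G_x$ with initial value $w(0)$, boundary data
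$(\mu_0,\nu_0,0)$ in \eqref{1.3} and condition \eqref{1.4}, and
\begin{equation}\label{2.4}
\|w\|_{X(Q_T)}+\|G\|_{L_2(Q_T)}+\|w\|_{L_2(0,T;L_\infty)}
+\|w_x\|_{L_2(0,T;L_\infty)}\le cN.
\end{equation}
\end{lemma}

\begin{proof}
Extend $\mu_0,\nu_0$ to $B$, at most doubling their norms. The construction
below is linear in the extended functions. By density we may therefore assume
that $\widehat\mu_0$ and $\widehat\nu_0$ vanish for large $\omega$, provided we
prove \eqref{2.4} with $N$ equal to the sum of the norms \eqref{1.5}.

Fix a real function $\chi\in C_0^\infty(-R,R)$ with $\chi(x)=x$ near $0$.
Define $W$, $w$ and $G$ for all $t,x\in\mathbb R$ by
\begin{equation}\label{2.5}
\widehat W(\theta,x,l)=
\frac{\chi(\omega x)\,\widehat\mu_0+\chi(\omega(x-R))\,\widehat\nu_0}{\omega},
\qquad w=W_x,\qquad G=\mathcal LW.
\end{equation}
These functions are smooth and real, and $\mathcal Lw=G_x$. Since $\omega\ge1$,
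they vanish for $x\notin(-R,2R)$, and
\[
w|_{x=0}=\mu_0,\qquad w|_{x=R}=\nu_0,\qquad w_x|_{x=R}=0.
\]
Thus $w$ is a strong solution. Put $m=|\widehat\mu_0|+|\widehat\nu_0|$. By
scaling,
\begin{equation}\label{2.6}
\int_{\mathbb R}|\partial_x^k\widehat W|^2\,dx\le c\,\omega^{2k-3}m^2,
\qquad k=0,1,2,3.
\end{equation}

We have $\widehat G=i\theta\widehat W+(b-\lambda_l)\widehat W_x
+\widehat W_{xxx}$, where $|\theta|\le\omega^3$ and $\lambda_l\le c\omega^2$.
By \eqref{2.6} and Parseval's identity,
\[
\|G\|^2_{L_2(Q_T)}+\|w\|^2_{L_2(0,T;H^1)}
\le c\sum_l\int_{\mathbb R}\omega^3m^2\,d\theta\le cN^2.
\]
Next, $\int_{\mathbb R}\omega^{-4}\,d\theta\le c$ for all $l$. Fourier
inversion, the Cauchy--Schwarz inequality and \eqref{2.6} with $k=1$ give, for
every $t$,
\[
\|w(t)\|^2\le c\sum_l\int_{\mathbb R}\int_{\mathbb R}
\omega^4|\widehat W_x|^2\,dxd\theta\le cN^2.
\]
Finally, apply the inequality
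$\sup z^2\le\int_{\mathbb R}(lz^2+l^{-1}z_x^2)\,dx$ to $z=w_{lx}$. Using
\eqref{2.6} with $k=2,3$ and $l\le\omega$, we obtain
\[
\int_{\mathbb R}\sup_x w_{lx}^2\,dt
\le\frac cl\int_{\mathbb R}\omega^3m^2\,d\theta
\le c\,l^{2-2s}\int_{\mathbb R}\omega^{2s}m^2\,d\theta.
\]
The functions $\psi_l$ are uniformly bounded, so
\[
\Bigl(\int_{\mathbb R}\sup_{x,y}w_x^2\,dt\Bigr)^{1/2}
\le c\sum_l l^{1-s}\Bigl(\int_{\mathbb R}\omega^{2s}m^2\,d\theta\Bigr)^{1/2}
\le cN\Bigl(\sum_l l^{2-2s}\Bigr)^{1/2}.
\]
The last series converges because $s>3/2$. Since
$\sup_{x,y}|w|\le3R\sup_{x,y}|w_x|$, estimate \eqref{2.4} is proved.
\end{proof}

The two lemmas solve problem \eqref{2.1}, \eqref{1.2}--\eqref{1.4} for all
$d\in\mathcal D$ and $g\in L_2(Q_T)$. The solution is $w+v$, where $v$ is given
by Lemma~\ref{L2.1} with $u_0-w(0)$ and $g+G$ in place of $u_0$ and $g$. It is
unique by Lemma~\ref{L2.1}, and hence linear in $(d,g)$. We write it as
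$Sd+Kg$. By \eqref{2.2} and \eqref{2.4},
\begin{equation}\label{2.7}
\|Sd\|_{X(Q_T)}\le c\|d\|_{\mathcal D},\qquad
\|Kg\|_{X(Q_t)}\le c\|g\|_{L_2(Q_t)},\quad 0<t\le T.
\end{equation}
In particular, $Kg=0$ in $Q_t$ whenever $g=0$ in $Q_t$.

\section{Existence and uniqueness of solutions}\label{S3}

By \eqref{1.8} and Section~\ref{S2}, the weak solutions of problem
\eqref{1.1}--\eqref{1.4} in $X(Q_T)$ are exactly the solutions $u\in L_4(Q_T)$
of the equation
\begin{equation}\label{3.1}
u=Sd+K(u^2/2).
\end{equation}
Fix $M>0$. Constants $C$ depend only on $M,b,R,L,T,s$.

\begin{lemma}\label{L3.1}
Let $\|d\|_{\mathcal D}\le M$ and $\tau\in(0,T]$. If $u\in L_4(Q_T)$ satisfies
\eqref{3.1} in $Q_\tau$, then
\[
\|u\|_{X(Q_\tau)}+\|u\|_{L_4(Q_\tau)}\le C.
\]
\end{lemma}

\begin{proof}
In $Q_\tau$ we have $u=w+v$, where $v$ is the solution from Lemma~\ref{L2.1}
with initial value $u_0-w(0)$ and with $g=u^2/2+G$. Thus, in $Q_\tau$,
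\[
2g=v^2+2wv+F,\qquad F\equiv w^2+2G,
\]
and $\|F\|_{L_2(Q_T)}\le C$ by \eqref{2.4} and \eqref{1.8}. For almost every
$t$ the function $v(t)\in H^1$ vanishes at $x=0$ and $x=R$, so integration by
parts gives
\[
\iint(v^2+2wv)(\rho v)_x\,dxdy
=\iint\Bigl(\frac23\rho'v^3+(\rho'w-\rho w_x)v^2\Bigr)\,dxdy.
\]
Put
\begin{gather*}
D(t)=\Bigl(\int_0^t\|v\|^2_{H^1}\,d\sigma\Bigr)^{1/2},\\
a(t)=1+\|f(t)\|+\|w(t)\|_{L_\infty}+\|w_x(t)\|_{L_\infty}.
\end{gather*}
Then $\|a\|_{L_1(0,T)}\le C$. The integral of $F(\rho v)_x$ over $Q_t$ is at
most $CD(t)$, and $2\|f\|\,\|v\|\le\|f\|(1+\|v\|^2)$. Therefore \eqref{2.3}
yields, for $t\le\tau$,
\begin{multline}\label{3.2}
\|v(t)\|^2+\rho'D^2(t)\le C(1+D(t))+c\int_0^ta\|v\|^2\,d\sigma\\
+\frac23\rho'\iiint_{Q_t}|v|^3\,dxdyd\sigma.
\end{multline}

For $\rho=1$ the cubic term is absent. As $D$ is nondecreasing, Gronwall's
lemma gives
\begin{equation}\label{3.3}
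\|v(t)\|^2\le C(1+D(t)),\qquad t\le\tau.
\end{equation}
Now take $\rho=1+x$. Estimate the first integral in \eqref{3.2} by \eqref{3.3},
and the second by \eqref{1.7} and the Cauchy--Schwarz inequality:
\[
D^2(t)\le C(1+D(t))+cD(t)\Bigl(\int_0^t\|v\|^4\,d\sigma\Bigr)^{1/2}.
\]
By Young's inequality and \eqref{3.3},
\[
D^2(t)\le C+C\int_0^t\|v\|^4\,d\sigma\le C+C\int_0^tD^2(\sigma)\,d\sigma.
\]
Gronwall's lemma gives $D(\tau)\le C$. The assertion now follows from
\eqref{3.3}, \eqref{2.4} and \eqref{1.8}.
\end{proof}

\begin{proof}[Proof of existence in Theorem~\ref{T1}]
By \eqref{2.7} and \eqref{1.8} there is $c_0>0$ such that
$\|Kg\|_{L_4(Q_T)}\le c_0\|g\|_{L_2(Q_T)}$. Let $\varepsilon=1/(4c_0)$.
Functions given on a part of $Q_T$ will be extended by zero.

Suppose that $u\in L_4(Q_\tau)$ solves \eqref{3.1} in $Q_\tau$ for some
$\tau<T$; we start with $\tau=0$, $u=0$. Put $h=Sd+K(u^2/2)\in L_4(Q_T)$. Take
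the largest $\tau'\in(\tau,T]$ for which
\[
\|h\|_{L_4(\Pi)}\le\varepsilon,\qquad \Pi=(\tau,\tau')\times\Omega.
\]
If $z,\widetilde z$ lie in the closed ball of radius $2\varepsilon$ about zero
in $L_4(\Pi)$, then
\[
\|K(z^2/2)\|_{L_4(\Pi)}\le\frac\varepsilon2,\qquad
\|K(z^2/2)-K(\widetilde z^2/2)\|_{L_4(\Pi)}
\le\frac12\|z-\widetilde z\|_{L_4(\Pi)}.
\]
Hence the map $z\mapsto(h+K(z^2/2))|_\Pi$ has a fixed point $z$ in this ball.
Since $(u+z)^2=u^2+z^2$ and $K(z^2/2)=0$ in $Q_\tau$, the function $u+z$ solves
\eqref{3.1} in $Q_{\tau'}$.

If $\tau'<T$, then $\|h\|_{L_4(\Pi)}=\varepsilon$, and so
$\|z\|_{L_4(\Pi)}\ge\varepsilon/2$. Thus every step that does not reach $T$
increases the integral of $u^4$ by at least $(\varepsilon/2)^4$. By
Lemma~\ref{L3.1} this integral stays bounded, so $T$ is reached in finitely
many steps.
\end{proof}

The next statement gives uniqueness and Lipschitz continuity, and thereby
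completes the proof of Theorem~\ref{T1}.

\begin{theorem}\label{T3}
Let $u,\widetilde u\in X(Q_T)$ be weak solutions of problem
\eqref{1.1}--\eqref{1.4} with data $d,\widetilde d$ whose norms in $\mathcal D$
do not exceed $M$. Then
\[
\|u-\widetilde u\|_{X(Q_T)}\le C\|d-\widetilde d\|_{\mathcal D}.
\]
\end{theorem}

\begin{proof}
Let $z=u-\widetilde u$ and $p=(u+\widetilde u)/2$. By \eqref{3.1},
$z=S(d-\widetilde d)+K(pz)$. Estimates \eqref{2.7}, \eqref{1.7} and Young's
inequality give, for $t\in(0,T]$,
\begin{align*}
\|z\|^2_{X(Q_t)}
&\le c\|d-\widetilde d\|^2_{\mathcal D}
+c\int_0^t\|p\|^2_{L_4}\|z\|\,\|z\|_{H^1}\,d\sigma\\
&\le c\|d-\widetilde d\|^2_{\mathcal D}+\frac12\|z\|^2_{X(Q_t)}
+c\int_0^t\|p\|^4_{L_4}\|z\|^2_{X(Q_\sigma)}\,d\sigma.
\end{align*}
By Lemma~\ref{L3.1}, $\int_0^T\|p\|^4_{L_4}\,d\sigma\le C$. It remains to apply
Gronwall's lemma.
\end{proof}

\end{document}
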